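\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\overline{\mathbb{E}}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\allowdisplaybreaks

\begin{document}
\title{Degrees of Freedom Region of the $(M,N_1,N_2)$ MIMO Broadcast Channel with Partial CSIT: A Short Proof Based on Resampling the Codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the degrees of freedom (DoF) region of the two-user MIMO broadcast channel with arbitrary antenna numbers and arbitrary levels $\beta_1,\beta_2$ of channel state information at the transmitter (CSIT). Hao, Rassouli and Clerckx showed that this region is achievable, and Davoodi and Jafar proved it optimal by means of sum-set inequalities and aligned image sets. Here those tools are replaced by one elementary inequality, obtained by letting a receiver draw a second codeword from its posterior distribution. The distance between the two codewords yields a single parameter that governs all the outer bounds and is also the power allocation of an optimal scheme.
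\end{abstract}

\section{Introduction}
A transmitter that knows its channels only approximately cannot fully steer a signal away from an unintended receiver. Proving that no coding scheme escapes this limitation has been difficult, even in terms of degrees of freedom (DoF). Lapidoth, Shamai and Wigger \cite{LSW} conjectured that the DoF of the two-user MISO broadcast channel (BC) collapse to one when the channel state information at the transmitter (CSIT) has finite precision. Davoodi and Jafar \cite{AIS} proved this for channels with bounded densities by counting the codewords whose images coincide at a receiver. Their method is known as the aligned image sets (AIS) approach.

This paper concerns the two-user MIMO BC with $M$ transmit antennas, $N_1$ and $N_2$ receive antennas, and CSIT levels $\beta_1,\beta_2\in[0,1]$. Hao, Rassouli and Clerckx \cite{HRC} found an achievable DoF region and proved it optimal in some regimes. Davoodi and Jafar \cite{DJ} supplied the missing sum-DoF bound, and we know of no other proof of it. Their argument passes to a deterministic channel, cuts the signals into power levels, and combines sliding-window submodularity with two AIS results from other papers, the sum-set inequality of \cite{Sumset} and an entropy-difference lemma of \cite{KMIMO}. The case $\beta_1+\beta_2<1$ needs, in addition, a reduction to rational $\beta_1,\beta_2$ and a further count of aligned images.

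Our proof works directly on the Gaussian channel and treats all cases at once. It uses only standard properties of entropy and, for achievability, random coding. Let a receiver draw a codeword $V$ from the posterior distribution of the transmitted codeword $X$. Each of $X$ and $V$ is independent of the channel. Together, however, they reveal a direction that the channel nearly annihilates, and the farther apart they are, the more they reveal. By the chain rule this information is part of the entropy of the received signal, which gives a lower bound on that entropy (Lemma~\ref{lem:resample}). The same $V$ gives an upper bound on the entropy of any other linear observation of $X$: describe $V$, then describe what is left (Lemma~\ref{lem:maxent}). Subtracting these bounds gives the converse.

Several ingredients have precedents. That distant codewords align only for few channel realizations is the insight of \cite{AIS}, and Lemma~\ref{lem:resample} is an entropic form of it. The entropy of the fading is traded against an expected logarithm already in \cite{LSW}. Conditionally independent copies are standard in entropic sum-set theory \cite{Tao}, and posterior samples have been used with random linear measurements in \cite{JKDP,Replicas}. The distortion $N\log(1+|x-v|)$ that we obtain corresponds to the kernel used for dimension profiles of fractal projections \cite{Falconer}. Lemma~\ref{lem:maxent} is a routine duality bound in the style of \cite{LM}. Our auxiliary output $T$ is a Gaussian version of the truncated output in \cite{DJ}, and it enters Fano's inequality in the same way. The achievable scheme is essentially that of \cite{HRC}. What is new is Lemma~\ref{lem:resample} and the one-parameter converse derived from it.

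\section{Notation and Definitions}
Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $(x)^+=\max(x,0)$. Channel uses are indexed by $t\in[n]=\{1,\dots,n\}$. Inside an entropy or a mutual information, a symbol without a time index stands for the whole sequence. For the power parameter $P$, which is assumed large, and a random sequence $x(t)$, put
\[
\rho=\sqrt P,\qquad L=\log\rho,\qquad \av[x]=\frac1n\sum_{t\in[n]}\E[x(t)].
\]
Constants $C$, and those implied by $O(\cdot)$, do not depend on $n$, $P$ or the code.

\begin{definition}[Bounded Density]\label{def:bd}
A collection of real random variables has \emph{bounded density} if there are constants $\Delta,f_{\max}$ such that each variable has magnitude at most $\Delta$, and any $r$ of them have a joint density bounded by $f_{\max}^{\,r}$.
\end{definition}
This is implied by the bounded density assumption of \cite{DJ}. The variables need not be independent or identically distributed.

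\section{Two Entropy Inequalities}
The first inequality replaces the AIS machinery. Its proof is in Appendix~\ref{app:resample}.

\begin{lemma}[Resampling]\label{lem:resample}
Let $Y(t)=G(t)DX(t)+Z(t)$ for $t\in[n]$. Here the entries of the $N\times M$ matrices $G(t)$ have bounded density, $D$ is any fixed $M\times M$ matrix, and the $Z(t)$ are i.i.d.\ standard Gaussian vectors. Suppose that $(W,X)$ takes finitely many values, and that $(W,X)$, $G$ and $Z$ are mutually independent. Then there is a random sequence $V$, jointly distributed with $(W,X)$ and having the same law as $X$, such that
\begin{equation}\label{eq:resample}
h(Y\mid W,G)\ \ge\ I(X;V\mid W)+nN\,\av\big[\log(1+|D(X-V)|)\big]-O(n).
\end{equation}
\end{lemma}

The second inequality bounds the entropy of a vector that has one size along a subspace and another size across it. Its proof is in Appendix~\ref{app:maxent}.

\begin{lemma}[Maximum Entropy]\label{lem:maxent}
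Let $S(t)\in\mathbb R^N$, $t\in[n]$, have a joint density given a random variable $G$, and let $\F(t)\subseteq\mathbb R^N$ be $m$-dimensional subspaces determined by $G$. Suppose that
\[
|S(t)|\le\xi(t)\rho^{x(t)},\qquad \operatorname{dist}(S(t),\F(t))\le\xi(t)\rho^{y(t)},
\]
where $\xi,x,y$ are nonnegative random sequences with $\av[\xi+x+y]=O(1)$. Then
\[
h(S\mid G)\ \le\ nL\,\av[mx+(N-m)y]+O(n\log L).
\]
\end{lemma}

\section{System Model}
\subsection{The Channel}
We use the real-valued canonical model of \cite{DJ}, written so that it covers every antenna configuration. Let $N_1\le N_2$ and $M^*=\min(M,N_1+N_2)$. Among the transmit antennas $1,\dots,M^*$, let $\A_1$ consist of the first $\min(M,N_1)$ and $\A_2$ of the last $\min(M,N_2)$. Receiver $k\in\{1,2\}$ observes
\begin{equation}\label{eq:channel}
Y_k(t)=G_k(t)D_kX(t)+Z_k(t).
\end{equation}
The $M\times M$ diagonal matrix $D_k$ has entries $\rho$ on $\A_k$ and $\rho^{1-\beta_k}$ elsewhere. Thus the antennas outside $\A_k$ represent the directions that are partially zero-forced at Receiver $k$. The noise vectors $Z_k(t)$ are i.i.d.\ standard Gaussian, and the input satisfies $\av[|X|^2]\le1$.

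The entries of the $N_k\times M$ matrices $G_k(t)$ have bounded density. As in \cite{DJ}, every minor of $G_k(t)$ has magnitude at least a constant $\epsilon>0$. The receivers know $G=(G_1,G_2)$, while the transmitter knows only its law. The codeword $X$ is a function of two uniform messages $W_1,W_2$. The messages, the noises and $G$ are mutually independent.

\subsection{DoF}
The DoF region $\mathcal D$ consists of the limits, as $P\to\infty$, of $(R_1(P),R_2(P))/L$ for rate pairs in the capacity region. Our converse uses the reliability of a code only through Fano's inequality,
\begin{equation}\label{eq:fano}
nR_k\le I(W_k;Y_k\mid G)+O(n).
\end{equation}

Receive antennas beyond the $M$th may be deleted. Indeed, if $N_k>M$, split $Y_k$ into its first $M$ entries $Y'$ and the rest $Y''$, and split $Z_k$ likewise. Then $Y''=BY'+Z''-BZ'$, where the matrices $B(t)$ are determined by $G$ and are bounded by Cramer's rule. Hence
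\[
I(W_k;Y''\mid Y',G)\le h(Z''-BZ'\mid G)-h(Z'')=O(n),
\]
so \eqref{eq:fano} survives the deletion. An achievable scheme can simply ignore these antennas. From now on we therefore assume $N_1\le N_2\le M$. The sets $\A_1\setminus\A_2$, $\A_1\cap\A_2$ and $\A_2\setminus\A_1$ have the respective sizes
\[
a=M^*-N_2,\qquad b=N_1+N_2-M^*,\qquad c=M^*-N_1,
\]
so that $N_1=a+b$, $N_2=b+c$ and $a\le c$.

\section{Main Result}
\begin{theorem}[\cite{HRC,DJ}]\label{thm:main}
For $N_1\le N_2\le M$, the region $\mathcal D$ is the set of nonnegative pairs $(d_1,d_2)$ with
\begin{align}
d_1\le N_1,\qquad d_2&\le N_2,\label{B1}\\
\frac{d_1}{N_1}+\frac{d_2}{N_2}&\le1+\frac{c}{N_2}\beta_1,\label{B2}\\
d_1+d_2&\le N_2+a\beta_2,\label{B3}\\
d_1+d_2&\le N_2+a\beta_o,\label{B4}
\end{align}
where
\[
\beta_o=\begin{cases}
\dfrac{a\beta_1\beta_2}{(c-a)(1-\beta_1)+a\beta_2},&\beta_1+\beta_2<1,\\[2.5ex]
\beta_1-\dfrac{(c-a)(1-\beta_2)}{c},&\beta_1+\beta_2\ge1.
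\end{cases}
\]
A denominator can vanish only if $N_1=N_2$, and then $\beta_o=\beta_1$. For all other antenna configurations, the same holds with $N_k$ replaced by $\min(M,N_k)$.
\end{theorem}

\begin{remark}
For $M\le N_1+N_2$ we have $a=M-N_2$ and $c=M-N_1$, which gives the first part of the main theorem of \cite{DJ}. For larger $M$, that paper also replaces $M$ by $N_1+N_2$. Its second part, $N_2>M$, is obtained by replacing $N_2$ with $M$, so that $a=0$.
\end{remark}

\begin{remark}
The bound on the density is used only to ensure $h(G_k)\ge-O(n)$. It can therefore be replaced by this weaker condition, which is of the kind assumed in \cite{LSW}.
\end{remark}

We prove the theorem through a parametric description of the region. Let $\kappa=\beta_2/(1-\beta_1)$ if $\beta_1+\beta_2<1$, and $\kappa=1$ otherwise. In both cases,
\begin{equation}\label{eq:kappa}
\min(u,\beta_2)\ge\kappa\min(u,1-\beta_1)\quad\text{for }u\ge0,\quad\text{with equality at }u=0\text{ and }u=1-\beta_1.
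\end{equation}

\begin{proposition}\label{prop:mu}
A nonnegative pair $(d_1,d_2)$ lies in $\mathcal D$ if and only if, for some $\mu\in[0,1-\beta_1]$,
\begin{align}
d_1&\le N_1(1-\mu),\qquad d_2\le N_2,\label{P1}\\
d_1+d_2&\le N_1+c\beta_1+(c-a)\mu,\label{P2}\\
d_1+d_2&\le N_2+a(\beta_2-\kappa\mu).\label{P3}
\end{align}
\end{proposition}

\section{Examples}
The parameter $\mu$ measures the level at which User 2's message interferes at Receiver 1. Raising it lets User 2 exploit its larger array in \eqref{P2}, but in \eqref{P3} it buries signal levels that only Receiver 1 can hear. The two examples of \cite{DJ} show this tradeoff.

For $(M,N_1,N_2)=(5,2,3)$ and $(\beta_1,\beta_2)=(\frac12,\frac23)$, the bounds \eqref{P2} and \eqref{P3} on $d_1+d_2$ are $\frac72+\mu$ and $\frac{13}3-2\mu$. Averaging them with weights $\frac23$ and $\frac13$ gives $d_1+d_2\le3+\frac79$.

For $(M,N_1,N_2)=(4,1,3)$ and $(\beta_1,\beta_2)=(\frac14,\frac12)$, they are $\frac74+2\mu$ and $\frac72-\frac23\mu$. The weights $\frac14$ and $\frac34$ give $d_1+d_2\le3+\frac1{16}$.

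\section{Proof of Theorem \ref{thm:main}}
Sections \ref{sec:T}--\ref{sec:outer} prove the outer bound in Proposition~\ref{prop:mu}, and Section~\ref{sec:elim} eliminates $\mu$. Achievability, which is due to \cite{HRC}, is proved in Appendix~\ref{app:ach}.

Fix $(d_1,d_2)\in\mathcal D$. For each large $P$, take a code with rates $R_k=d_kL+o(L)$ that satisfies \eqref{eq:fano}. We write $\hh$ and $\II$ for differential entropy and mutual information \emph{conditioned on $G$ and divided by $nL$}. The notation $A\lesssim B$ means $A\le B+o(1)$ as $P\to\infty$.

\subsection{An Auxiliary Output}\label{sec:T}
Let $\F_1(t)$ be the span of the columns of $G_1(t)$ with indices outside $\A_2$. Let $\F_2(t)$ be the span of the columns of $G_2(t)$ with indices outside $\A_1$. These subspaces have dimensions $\min(N_1,M-N_2)=a$ and $\min(N_2,M-N_1)=c$, so both have codimension $b$. Define
\[
T(t)=Y_1(t)+\rho^{\beta_2}Z_0(t),
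\]
where $Z_0(t)$ is the orthogonal projection onto $\F_1(t)$ of a fresh standard Gaussian vector. Adding independent noise cannot decrease entropy, and the total noise in $T(t)$ has variance $1+\rho^{2\beta_2}$ in $a$ directions and $1$ in the others. Hence
\begin{equation}\label{eq:T}
\hh(Y_1)\le\hh(T),\qquad \hh(T\mid W_1,W_2)\ge a\beta_2.
\end{equation}

\subsection{A Key Lemma}
\begin{lemma}\label{lem:key}
There is a number $\mu\in[0,1-\beta_1]$, depending on $P$ and the code, such that
\begin{align}
\hh(Y_1\mid W_1)&\gtrsim N_1\mu,\label{K1}\\
\hh(Y_2\mid W_1)-\hh(Y_1\mid W_1)&\lesssim c\beta_1+(c-a)\mu,\label{K2}\\
\hh(T\mid W_1)-\hh(Y_1\mid W_1)&\lesssim a(\beta_2-\kappa\mu),\label{K3}\\
\hh(T\mid W_2)-\hh(Y_2\mid W_2)&\lesssim a\beta_2.\label{K4}
\end{align}
\end{lemma}

\begin{proof}
\emph{Lower bounds.} Apply Lemma~\ref{lem:resample} to Receiver $k$ with $W=W_k$, and call the resulting sequence $V_k$. The right side of \eqref{eq:resample} depends only on the joint law of $(W_k,X,V_k)$. We may thus generate $V_k$ from $(W_k,X)$ with fresh randomness, so that $(W_1,W_2,V_1,V_2)$ is independent of $G$ and of all the noises. Put
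\[
\delta_k(t)=X(t)-V_k(t),\qquad u_k(t)=\frac{\log(1+|D_k\delta_k(t)|)}{L},\qquad \iota_k=\frac{I(X;V_k\mid W_k)}{nL}.
\]
Since $V_k$ has the law of $X$, we have $\av[|\delta_k|]\le2$, and so $\av[u_k]=O(1)$ by Jensen's inequality. Lemma~\ref{lem:resample} now reads
\begin{equation}\label{eq:lower}
\hh(Y_k\mid W_k)\gtrsim\iota_k+N_k\,\av[u_k].
\end{equation}

\emph{Upper bounds.} Let $U$ be $Y_2$ or $T$, and let $j=2$ or $j=1$ accordingly. The residual $S=U-G_jD_jV_k$ equals $G_jD_j\delta_k$ plus the noise in $U$. Given $(W_k,G)$, the variables $V_k$, $X$, $U$ form a Markov chain, so
\begin{equation}\label{eq:residual}
\hh(U\mid W_k)=\II(U;V_k\mid W_k)+\hh(U\mid V_k,W_k)\le\iota_k+\hh(S).
\end{equation}
It remains to find the size of $S$. By definition, $|D_k\delta_k|\le\rho^{u_k}$. For $j\ne k$, the diagonal entries of $D_j$ are at most $\rho$, while those of $D_k$ equal $\rho$ on $\A_k$ and are at least $\rho^{1-\beta_k}$ everywhere. Therefore
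\[
|D_j\delta_k|\le\min\big(\rho^{u_k+\beta_k},\,\rho|\delta_k|\big),
\]
and the part of $D_j\delta_k$ indexed by $\A_k$ has norm at most $\rho^{u_k}$. The remaining part is mapped by $G_j$ into $\F_j$. Also $Z_0\in\F_1$, and the matrices $G_j$ are bounded. Hence Lemma~\ref{lem:maxent} applies with $\xi=C(1+|\delta_1|+|Z_0|+|Z_1|+|Z_2|)$ and the following choices.
\[
\begin{array}{c|c|l|c|c|c}
U&k&\multicolumn{1}{c|}{S}&\F&x&y\\ \hline
Y_2&1&G_2D_2\delta_1+Z_2&\F_2&\min(u_1+\beta_1,1)&u_1\\
T&1&G_1D_1\delta_1+Z_1+\rho^{\beta_2}Z_0&\F_1&\max(u_1,\beta_2)&u_1\\
T&2&G_1D_1\delta_2+Z_1+\rho^{\beta_2}Z_0&\F_1&u_2+\beta_2&u_2
\end{array}
\]
With \eqref{eq:residual}, the three rows give
\begin{align}
\hh(Y_2\mid W_1)&\lesssim\iota_1+\av\big[c\min(u_1+\beta_1,1)+bu_1\big],\label{U1}\\
\hh(T\mid W_1)&\lesssim\iota_1+\av\big[a\max(u_1,\beta_2)+bu_1\big],\label{U2}\\
\hh(T\mid W_2)&\lesssim\iota_2+\av\big[a(u_2+\beta_2)+bu_2\big].\label{U3}
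\end{align}

\emph{Subtraction.} Set $\mu=\av[\min(u_1,1-\beta_1)]$, so that $\mu\le\av[u_1]$. Then \eqref{K1} follows from \eqref{eq:lower} and $\iota_1\ge0$. Now subtract \eqref{eq:lower} from each upper bound, using $N_1=a+b$. The terms $\iota_k$ cancel.
\begin{itemize}
\item From \eqref{U1} there remains $c\beta_1+c\mu-a\,\av[u_1]\le c\beta_1+(c-a)\mu$.
\item From \eqref{U2} there remains $a\,\av[\beta_2-\min(u_1,\beta_2)]\le a(\beta_2-\kappa\mu)$, by \eqref{eq:kappa}.
\item From \eqref{U3} there remains $a\beta_2+(N_1-N_2)\av[u_2]\le a\beta_2$.
\end{itemize}
These are \eqref{K2}, \eqref{K3} and \eqref{K4}.
\end{proof}

\subsection{Proof of the Bounds \eqref{P1}--\eqref{P3}}\label{sec:outer}
Fano's inequality \eqref{eq:fano} and the power constraint give
\[
d_k\lesssim\hh(Y_k)-\hh(Y_k\mid W_k),\qquad \hh(Y_k)\lesssim N_k.
\]
\begin{enumerate}
\item By \eqref{K1}, $d_1\lesssim N_1(1-\mu)$. Since $\hh(Y_2\mid W_2)\ge\hh(Z_2)\ge0$, also $d_2\lesssim N_2$.
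\item The messages are independent, so $d_2\lesssim\II(W_2;Y_2\mid W_1)\le\hh(Y_2\mid W_1)$. By \eqref{K2},
\[
d_1+d_2\lesssim N_1+\hh(Y_2\mid W_1)-\hh(Y_1\mid W_1)\lesssim N_1+c\beta_1+(c-a)\mu.
\]
\item By \eqref{eq:T} and the independence of the messages,
\[
\hh(Y_1)\le\hh(T)\le\hh(T\mid W_1)+\II(W_1;T\mid W_2)\le\hh(T\mid W_1)+\hh(T\mid W_2)-a\beta_2.
\]
Hence, by \eqref{K3} and \eqref{K4},
\begin{align*}
d_1+d_2&\lesssim\hh(Y_1)-\hh(Y_1\mid W_1)+N_2-\hh(Y_2\mid W_2)\\
&\le N_2-a\beta_2+\big[\hh(T\mid W_1)-\hh(Y_1\mid W_1)\big]+\big[\hh(T\mid W_2)-\hh(Y_2\mid W_2)\big]\\
&\lesssim N_2+a(\beta_2-\kappa\mu).
\end{align*}
\end{enumerate}
Letting $P\to\infty$ along a sequence on which $\mu$ converges proves \eqref{P1}--\eqref{P3}.

\subsection{Elimination of $\mu$}\label{sec:elim}
At $\mu=0$, conditions \eqref{P1} and \eqref{P3} are \eqref{B1} and \eqref{B3}. If $c=a$, then $\mu=0$ is the best choice, and \eqref{P2} coincides with both \eqref{B2} and \eqref{B4}.

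If $c>a$, then \eqref{P2} says that
\[
\mu\ge\mu_*=\frac{d_1+d_2-N_1-c\beta_1}{c-a}.
\]
The conditions \eqref{P1}, \eqref{P3} and $\mu\le1-\beta_1$ only become stricter as $\mu$ grows. So an admissible $\mu$ exists exactly when they hold at both $0$ and $\mu_*$. Since $c-a=N_2-N_1$, at $\mu_*$ they become $d_2\le N_2$ and
\begin{gather*}
\frac{N_2}{N_1}d_1+d_2\le N_2+c\beta_1,\\
d_1+d_2\le N_2+a\,\frac{a\kappa\beta_1+(c-a)\big(\beta_2-\kappa(1-\beta_1)\big)}{c-a+a\kappa},\\
d_1+d_2\le N_2+a\beta_1.
\end{gather*}
The first line is \eqref{B2}. For either value of $\kappa$ the fraction in the second line equals $\beta_o$, so that line is \eqref{B4}. The third line is redundant because $\beta_o\le\beta_1$. Thus Proposition~\ref{prop:mu} is equivalent to Theorem~\ref{thm:main}. \qed

\section{Conclusion}
One posterior sample per receiver suffices to determine the DoF region of the two-user MIMO BC with partial CSIT. Because the same sample serves in the lower and the upper bounds, the multi-letter terms $\iota_k$ cancel, and the converse reduces to inequalities about one scalar level.

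\appendix
\section{Proof of Lemma \ref{lem:resample}}\label{app:resample}
Given $(W,G,Y)$, draw $V$ from the conditional law of $X$, independently of $X$. Then $(W,G,Y,V)$ has the same law as $(W,G,Y,X)$. In particular, $V$ has the law of $X$, the pair $(W,V)$ is independent of $G$, and $Z'(t)=Y(t)-G(t)DV(t)$ is a standard Gaussian vector. By $h(Z)\ge0$, data processing and the chain rule,
\begin{align}
h(Y\mid W,G)\ge I(X;G,Y\mid W)&\ge I(X;G,V\mid W)\nonumber\\
&=I(X;V\mid W)+I(X;G\mid V,W)\nonumber\\
&=I(X;V\mid W)+h(G)-h(G\mid X,V,W).\label{eq:chain}
\end{align}
Bounded density gives $h(G)\ge-nNM\log f_{\max}$. With $v(t)=D(X(t)-V(t))$, we also have
\[
h(G\mid X,V,W)\le\sum_{t\in[n]}h(G(t)\mid v(t)).
\]
Fix $t$ and drop it from the notation. Let $e=v/|v|$, with $e=0$ if $v=0$, and let $\Lambda=I+ve^{\mathsf T}$, so that $\det\Lambda=1+|v|$. Since $Gv=Z'-Z$, the entries of
\[
G\Lambda=G+(Z'-Z)e^{\mathsf T}
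\]
have second moments bounded by a constant. Change variables in each of the $N$ rows of $G$ and apply the Gaussian maximum entropy bound to get
\[
h(G\mid v)+N\,\E[\log(1+|v|)]=h(G\Lambda\mid v)\le C.
\]
Summing over $t$ and substituting in \eqref{eq:chain} proves \eqref{eq:resample}. \qed

\section{Proof of Lemma \ref{lem:maxent}}\label{app:maxent}
Express $S(t)$ in an orthonormal basis, determined by $G$, whose first $m$ vectors span $\F(t)$. Each coordinate $s$ satisfies $|s|\le\xi\rho^z$, with $z=x$ for the first $m$ coordinates and $z=y$ for the others. Thus $\log(1+|s|)\le zL+\xi$. The function $q(s)=\frac1{2L}(1+|s|)^{-1-1/L}$ is a probability density on $\mathbb R$, so nonnegativity of relative entropy gives
\[
h(s\mid G)\le-\E[\log q(s)]\le\log(2L)+(1+1/L)\,\E[zL+\xi].
\]
Summing over the coordinates and over $t$ proves the lemma. \qed

\section{Achievability in Proposition \ref{prop:mu}}\label{app:ach}
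Let $(d_1,d_2,\mu)$ satisfy \eqref{P1}--\eqref{P3}. Choose a deterministic sequence $u(t)\in\{0,1-\beta_1\}$ whose time average tends to $\mu$. Send $X=X_0+X_1+X_2$, using three independent random codebooks with independent centered Gaussian entries. The standard deviations are $1/(2\sqrt M)$ times the following values, and zero on antennas not listed:
\[
X_0:\ 1\text{ on all antennas};\qquad
X_1:\ \rho^{\beta_2-1}\text{ on }\A_1\setminus\A_2;\qquad
X_2:\ \begin{cases}\rho^{u-1}&\text{on }\A_1\cap\A_2,\\ \rho^{u+\beta_1-1}&\text{on }\A_2\setminus\A_1.\end{cases}
\]
The expected power is at most $3/4$. Codewords that violate the power constraint thus have vanishing probability, and are replaced by zero.

Receiver $k$ decodes $X_0$ and $X_k$, treating the third signal as noise. The total noise covariance is at most $C\rho^{2u}I$ at Receiver 1 and at most $CI$ at Receiver 2. By the Cauchy--Binet formula, $\det(I+BB^{\mathsf T})$ is at least $1$ and at least the square of any minor of $B$. Use the minors of $G_k(t)$ on the columns $\A_1\setminus\A_2$ for the first bound below, and on the columns $\A_k$ for the others. For every channel use and every channel realization we obtain, up to additive constants,
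\begin{align*}
I(X_1;Y_1\mid X_0)&\ge a(\beta_2-u)^+L,&I(X_0,X_1;Y_1)\ge I(X_0;Y_1\mid X_1)&\ge N_1(1-u)L,\\
I(X_2;Y_2\mid X_0)&\ge(N_2u+c\beta_1)L,&I(X_0,X_2;Y_2)\ge I(X_0;Y_2\mid X_2)&\ge N_2L.
\end{align*}
By the equality cases of \eqref{eq:kappa}, the coefficients of $L$ in the left column have time averages tending to
\[
p_1=a(\beta_2-\kappa\mu),\qquad p_2=N_2\mu+c\beta_1.
\]
For each channel realization, the information densities are sums of independent terms of bounded variance. The standard random coding argument for the multiple access channel therefore applies at both receivers, uniformly in the realization. It shows that $X_0,X_1,X_2$ can carry $e_0,e_1,e_2\ge0$ DoF whenever
\[
e_1\le p_1,\qquad e_2\le p_2,\qquad e_0+e_1\le N_1(1-\mu),\qquad e_0+e_2\le N_2.
\]
Let $X_k$ carry $e_k=\min(d_k,p_k)$ DoF of $W_k$, and let $X_0$ carry the rest of both messages. Then
\[
e_0+e_1=\max(d_1,\,d_1+d_2-p_2),\qquad e_0+e_2=\max(d_2,\,d_1+d_2-p_1).
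\]
The right sides of \eqref{P2} and \eqref{P3} equal $N_1(1-\mu)+p_2$ and $N_2+p_1$. So the required inequalities follow from \eqref{P1}--\eqref{P3}, and $(d_1,d_2)\in\mathcal D$. \qed

\end{document}
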